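\documentclass[oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\Split}{\widehat{\mathbb{R}}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Slopes}{Slopes}

\title{Isogenies of Sturmian systems:\\ a short proof by winding around the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmieding and Simon proved that two irrational numbers lie in one $\PGL_2(\Q)$-orbit exactly when their Sturmian systems are isogenous. We give a short self-contained proof that uses no dimension groups. It rests on one invariant: the set of irrational slopes along which a system can be wound around the $2$-torus. This invariant is preserved by every 2-asymptotic factor, so the theorem remains true when the infinitesimal condition is deleted from the definition of isogeny.

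We also shorten the proof of their arithmetic theorem: if $\alpha,\beta$ are irrational and $p\alpha,p\beta$ are $\PGL_2(\Z)$-equivalent for a set of primes $p$ of density one, then $\alpha\equiv\pm\beta \bmod \Z$.
\end{abstract}

\maketitle

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: from M\"obius transformations to Sturmian systems}

Coding the rotation of the circle by an irrational angle $\alpha$ with two letters produces the Sturmian system $(X_\alpha,\sigma_\alpha)$. Arithmetic operations on $\alpha$ then become dynamical operations. The first result of this kind is Fokkink's \cite{Fok91}, reproved by Barge and Williams \cite{BW00}: the $\PGL_2(\Z)$-orbit of $\alpha$ classifies $(X_\alpha,\sigma_\alpha)$ up to flow equivalence.

To account for $\PGL_2(\Q)$, one must also realize $\alpha\mapsto m\alpha$. For this purpose Schmieding and Simon \cite{SS25} introduced \emph{isogeny}, the equivalence relation generated by powers, flow equivalences and infinitesimal 2-asymptotic factors. The definitions are recalled in Section~\ref{sec:background}. We speak of \emph{weak isogeny} when all 2-asymptotic factors are allowed, infinitesimal or not.

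\subsection{Isogenies of Sturmian systems}

Our main purpose is to prove the following theorem. The equivalence of its first two items is \cite[Theorem 1.2]{SS25}.

\begin{Theorem}[isogenies of Sturmian systems]
\label{thm:main}
For $\alpha,\beta\in\R\setminus\Q$, the following are equivalent:
\begin{enumerate}[noitemsep]
\item $\beta\in\PGL_2(\Q)\cdot\alpha$;
\item $(X_\alpha,\sigma_\alpha)$ and $(X_\beta,\sigma_\beta)$ are isogenous;
\item $(X_\alpha,\sigma_\alpha)$ and $(X_\beta,\sigma_\beta)$ are weakly isogenous.
\end{enumerate}
\end{Theorem}

The proof in \cite{SS25} follows the range of the state on the group of coinvariants along an isogeny. It draws on ordered cohomology \cite{BH96}, on the index exact sequence of Giordano, Putnam and Skau \cite{GPS01}, and on the computation of the coinvariants of Denjoy systems \cite{PSS86}. The isogenies themselves are built from Fokkink's theorem and the Smith normal form.

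We use none of these results. We ask instead whether a system can be mapped continuously to $\Torus^2$ so that each step of the dynamics moves forward along a line of slope $\alpha$. This property is unaffected by powers, roots and flow equivalences, almost by definition. It also passes to 2-asymptotic factors: two asymptotic points must land on the same line, and we can slide them together. On a circle rotation, one integration finds the possible slopes. Nothing is required of the intermediate systems of the isogeny, whereas the lemma applied to them in \cite[\S6.1]{SS25} is stated for minimal Cantor systems.

Comparing Sturmian suspensions with linear flows on the torus is a classical idea; see \cite{Fok91,BW00} and \cite[\S4.3]{SS25}. Our maps amount to pairs of continuous eigenfunctions of a time change, a theme studied for tiling spaces by Clark and Sadun \cite{CS03}. The final integration computes an asymptotic cycle in the sense of Schwartzman \cite{Sch57}. The factor map realizing $\alpha\mapsto m\alpha$ is that of \cite[\S5.4]{SS25}, and the first-return computation realizing inversion is folklore. What appears to be new is the descent along 2-asymptotic factors (Proposition~\ref{prop:descent}) and its use as an isogeny invariant.

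\subsection{Eventual \texorpdfstring{$\PGL_2(\Z)$}{PGL2(Z)}-equivalence}

The results of \cite{SS25} on eventual flow equivalence depend on a separate arithmetic theorem \cite[\S7.1]{SS25}. We reprove it in Section~\ref{sec:eventual}, which is independent of the other sections.

\begin{Theorem}[eventual $\PGL_2(\Z)$-equivalence]
\label{thm:eventual}
Let $\alpha,\beta\in\R\setminus\Q$ and let $P$ be a set of primes of Dirichlet density one. If $p\beta\in\PGL_2(\Z)\cdot p\alpha$ for every $p\in P$, then $\alpha\equiv\pm\beta\bmod\Z$.
\end{Theorem}

Here the strategy is that of \cite{SS25}, where it is credited in part to Daniel Martin: reduce to an exponential congruence and apply a local-global principle of Schinzel \cite{Sch75}. We replace the matrix computations of the reduction by a few lines on lattices. We also prove what we need of Schinzel's theorem, by the usual argument from Kummer theory.

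\section{Background}
\label{sec:background}

\subsection{Systems and isogenies}

The definitions are those of \cite{SS25}. A \emph{system} $(X,S)$ is a homeomorphism $S$ of a non-empty compact metric space $X$. Its \emph{suspension} $\Sigma_SX$ is obtained from $X\times[0,1]$ by gluing $(x,1)$ to $(Sx,0)$, and carries the upward flow. A \emph{flow equivalence} is a homeomorphism of suspensions taking flow lines onto flow lines and respecting their direction.

A factor map $\pi\colon(X,S)\to(Y,T)$ is \emph{2-asymptotic} (2-A) if its fibers are single points with countably many exceptions, and each exceptional fiber is a pair $\{x,x'\}$ with $d(S^nx,S^nx')\to0$ as $n\to\pm\infty$. The \emph{index} of $f\in C(X,\Z)$ at such a pair is the finite sum $\sum_{n\in\Z}(f(S^nx)-f(S^nx'))$.

The factor is \emph{infinitesimal} (2-AI) if for every $f\in C(X,\Z)$ there are an integer $m\ge1$ and a function $g\in C(X,\Z)$ such that $g$ has the same indices as $mf$ and has integral zero for every $S$-invariant probability measure.

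\begin{Definition}[isogeny and weak isogeny]
Isogeny is the smallest equivalence relation on systems which relates $(X,S)$ to its powers $(X,S^m)$ for $m\ge1$, to the systems flow equivalent to it, and to its 2-AI factors. Weak isogeny is defined likewise with 2-A factors.
\end{Definition}

\subsection{Rotations and Sturmian systems}
\label{subsec:sturmian}

Let $\Torus=\R/\Z$. For irrational $\alpha$, let $R_\alpha$ be the rotation of $\Torus$ by $\alpha$, and put $L_\alpha=\Z+\Z\alpha$. Let $\Split_\alpha$ be the real line with each $a\in L_\alpha$ split into two points $a^-<a^+$, in the order topology. Its compact open sets are the finite unions of intervals $[a^+,b^-]$ with $a<b$ in $L_\alpha$. We use the standard model
\[
X_\alpha=\Split_\alpha/\Z,\qquad \sigma_\alpha(x)=x+\alpha .
\]
For $0<\alpha<1$, itineraries with respect to the arcs $[0^+,(1-\alpha)^-]$ and $[(1-\alpha)^+,1^-]$ separate points, and identify this system with the Sturmian subshift (see \cite[Chapter 6]{Fog02}).

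A clopen set separates only finitely many pairs $\{a^-,a^+\}$, so these pairs are asymptotic. Hence the projection $(X_\alpha,\sigma_\alpha)\to(\Torus,R_\alpha)$ is a 2-A factor.

For $m\geq1$, a $\sigma_\alpha^m$-invariant probability measure projects to an $R_{m\alpha}$-invariant one, that is, to Lebesgue measure. It therefore gives each clopen arc its length. So it is unique, and the integrals of the functions in $C(X_\alpha,\Z)$ form exactly the group $L_\alpha$.

\section{Windings}
\label{sec:windings}

\subsection{Windings, powers and flow equivalence}

Fix an irrational $\alpha$ and put $v=(1,\alpha)$. We also write $tv$ for the class of this multiple in $\Torus^2$. The map $t\mapsto tv$ from $\R$ to $\Torus^2$ is injective.

\begin{Definition}[winding]
A \emph{winding of slope $\alpha$} of $(X,S)$ is a continuous map $F\colon X\to\Torus^2$ such that
\[
F(Sx)=F(x)+c(x)\,v\qquad\text{for all }x\in X,
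\]
where $c\colon X\to(0,\infty)$ is a continuous function, called the \emph{step}. We denote by $\Slopes(X,S)$ the set of irrational slopes of windings of $(X,S)$.
\end{Definition}

\begin{Lemma}[powers]
\label{lem:powers}
For $m\ge1$ we have $\Slopes(X,S^m)=\Slopes(X,S)$.
\end{Lemma}

\begin{proof}
A winding of $S$ with step $c$ is a winding of $S^m$ with step $c_m=\sum_{i=0}^{m-1}c\circ S^i$. If $F$ is a winding of $S^m$, then $G=\sum_{i=0}^{m-1}F\circ S^i$ is a winding of $S$, because $G\circ S-G=F\circ S^m-F$.
\end{proof}

\begin{Lemma}[flow equivalence]
\label{lem:flow}
Flow equivalent systems have the same slopes.
\end{Lemma}

\begin{proof}
Let $\Psi\colon\Sigma_TY\to\Sigma_SX$ be a flow equivalence and $F$ a winding of $(X,S)$ with step $c$. Extend $F$ continuously to $\Sigma_SX$ by $F(x,t)=F(x)+t\,c(x)v$ for $0\le t\le1$. Along each flow line, $F$ moves strictly forward in the direction $v$, hence so does $F\circ\Psi$.

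Thus the path $t\in[0,1]\mapsto F(\Psi(y,t))$ lifts to a segment in $\R^2$ with displacement $c'(y)v$, where $c'(y)>0$. The path depends continuously on $y$, so $c'$ is continuous. Therefore $y\mapsto F(\Psi(y,0))$ is a winding of $(Y,T)$ with step $c'$.
\end{proof}

\subsection{Windings and 2-asymptotic factors}

\begin{Proposition}[descent]
\label{prop:descent}
If $\pi\colon(X,S)\to(Y,T)$ is a 2-A factor, then $\Slopes(X,S)=\Slopes(Y,T)$.
\end{Proposition}

\begin{proof}
A winding of $(Y,T)$ pulls back to a winding of $(X,S)$. Conversely, let $F$ be a winding of $(X,S)$ with step $c$, and put $C=\max c$. We will slide $F$ in the direction $v$ until it is constant on the fibers of $\pi$.

The map $U=S\times S$ acts on the compact set $E=\{(x,x'):\pi(x)=\pi(x')\}$, which is the union of the diagonal $\Delta$ and a countable set. Define $\delta\colon E\to\Torus^2$ by $\delta(x,x')=F(x)-F(x')$. For every $z\in E$ we have
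\begin{equation}
\label{eq:delta}
\delta(Uz)-\delta(z)\in[-C,C]\,v
\qquad\text{and}\qquad
\delta(U^nz)\to0\quad\text{as }n\to\pm\infty.
\end{equation}

\emph{Step 1: we have $\delta=sv$ for a real function $s$ that is bounded on each orbit.}
Let $M>0$. As $\alpha$ is irrational, there is $\epsilon>0$ such that the covering map $(t,r)\mapsto tv+(0,r)$ from $\R^2$ to $\Torus^2$ is injective on the rectangle $|t|\le M+C$, $|r|\le\epsilon$. Let $B_M\subset\Torus^2$ be the image of the open rectangle $|t|<M$, $|r|<\epsilon$. Then
\begin{equation}
\label{eq:box}
\delta(U^nz)\in B_M\ \text{ for all } n\ge0,\text{ or for all } n\le0
\quad\Longrightarrow\quad \delta(z)\in(-M,M)\,v.
\end{equation}
Indeed, by \eqref{eq:delta} and injectivity, the coordinate $r$ of $\delta(U^nz)$ is constant along the half-orbit and tends to $0$, so it vanishes.

Taking $M=1$, we find for every $z\in E$ that $\delta(U^nz)\in(-1,1)v$ when $|n|$ is large. By \eqref{eq:delta}, we get $\delta(z)=s(z)v$ for a unique $s(z)\in\R$, and $s$ is bounded on the orbit of $z$.

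\emph{Step 2: the function $s$ is continuous.}
The map $t\mapsto tv$ embeds compact intervals, so it suffices to show that $s$ is bounded. Suppose it is not, and consider the closed $U$-invariant subsets of $E$ on which $s$ is unbounded.

This family is closed under intersections of chains. For if $|s|<M$ on such an intersection, then by compactness the open set $\delta^{-1}(B_M)$ contains a member of the chain, and \eqref{eq:box} gives $|s|<M$ on that member. By Zorn's lemma the family has a minimal element $W$.

Since $s=0$ on $\Delta$, the countable locally compact set $W\setminus\Delta$ is non-empty, so by Baire's theorem it has an isolated point. The orbit $O$ of this point is open in $W$. Now $s$ is bounded on $W\setminus O$ by minimality, and on $O$ by Step~1, a contradiction.

\emph{Step 3: sliding.}
We construct a continuous $\varphi\colon X\to\R$ such that
\begin{equation}
\label{eq:phi}
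\varphi(x)-\varphi(x')=s(x,x')\qquad\text{whenever }\pi(x)=\pi(x').
\end{equation}
The first coordinate $F_1\colon X\to\Torus$ of $F$ solves \eqref{eq:phi} modulo $1$. Given $y\in Y$, lift $F_1$ to a continuous real function $\varphi_y$ near the one or two points of $\pi^{-1}(y)$, choosing the lifts so that \eqref{eq:phi} holds on this fiber. The error in \eqref{eq:phi} is continuous and integer-valued, so by compactness it vanishes over a neighborhood $V_y$ of $y$. Take a finite partition of unity $(\rho_y)$ on $Y$ subordinate to the $V_y$. Then $\varphi=\sum_y(\rho_y\circ\pi)\,\varphi_y$ solves \eqref{eq:phi}.

The map $F-\varphi v$ is constant on fibers, so it equals $G\circ\pi$ for a continuous $G\colon Y\to\Torus^2$. With $c_m$ as in Lemma~\ref{lem:powers},
\[
(G\circ T^m-G)\circ\pi=(c_m+\varphi-\varphi\circ S^m)\,v .
\]
By injectivity of $t\mapsto tv$, the coefficient on the right is constant on fibers, so it descends to a continuous function on $Y$. It is positive as soon as $m\min c>2\max|\varphi|$. Thus $G$ is a winding of $(Y,T^m)$, and Lemma~\ref{lem:powers} gives one of $(Y,T)$.
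\end{proof}

\subsection{Windings of rotations}

\begin{Lemma}[slopes of a rotation]
\label{lem:rotation}
For irrational $\beta$ we have $\beta\in\Slopes(\Torus,R_\beta)\subset\PGL_2(\Q)\cdot\beta$.
\end{Lemma}

\begin{proof}
The map $x\mapsto(0,x)$ is a winding of slope $\beta$ with step $1$.

Now take a winding of slope $\alpha$ with step $c$, and lift it to a map $\R\to\R^2$. The lift has the form $x\mapsto xp+u(x)$, with $p\in\Z^2$ and $u$ continuous and $1$-periodic. As $\R$ is connected, there is a constant $q\in\Z^2$ such that
\[
\beta p+q+u(x+\beta)-u(x)=c(x)\,(1,\alpha).
\]
Integrating over $[0,1]$ gives $\beta p+q=(\int c)\,(1,\alpha)$ with $\int c>0$. Hence $\alpha=(p_2\beta+q_2)/(p_1\beta+q_1)$. The determinant is non-zero because $\alpha$ is irrational.
\end{proof}

\section{Isogenies of Sturmian systems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(2)\Rightarrow(3)$ is trivial.

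$(3)\Rightarrow(1)$. Sturmian systems are 2-A extensions of rotations, so $(\Torus,R_\alpha)$ and $(\Torus,R_\beta)$ are weakly isogenous. They have the same slopes by Lemmas~\ref{lem:powers} and~\ref{lem:flow} and Proposition~\ref{prop:descent}. Lemma~\ref{lem:rotation} gives $\beta\in\Slopes(\Torus,R_\alpha)\subset\PGL_2(\Q)\cdot\alpha$.

$(1)\Rightarrow(2)$. Write $\alpha\sim\beta$ when the Sturmian systems are isogenous. The group $\PGL_2(\Q)$ is generated by the rational affine maps and $x\mapsto1/x$, hence by
\[
x\mapsto x+1,\qquad x\mapsto-x,\qquad x\mapsto1/x,\qquad x\mapsto mx\quad(m\ge1).
\]
We show that each generator sends every irrational $\alpha$ to an equivalent number.

\emph{Translation and sign.} The systems with parameters $\alpha$ and $\alpha+1$ are equal. The reflection of $\Split_\alpha$ conjugates $\sigma_\alpha$ to $\sigma_{-\alpha}$.

\emph{Inversion.} By symmetry and the sign change, we may assume $0<\alpha<1$. A point $x$ of the clopen arc $I=[0^+,\alpha^-]$ first returns to $I$ when its orbit passes $1$, at the point $x+n\alpha-1$. Identifying $I$ with $\Split_\alpha/\alpha\Z$, the return map is therefore $x\mapsto x-1$. Division by $\alpha$ conjugates it to $\sigma_{-1/\alpha}$. The return time $n$ is locally constant, so rescaling each flow segment between successive visits to $I$ to unit length is a flow equivalence. Thus $\alpha\sim-1/\alpha\sim1/\alpha$.

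\emph{Multiplication.} Gluing $a^-$ to $a^+$ for all $a\in L_\alpha\setminus L_{m\alpha}$ defines a 2-A factor
\[
\pi\colon(X_\alpha,\sigma_\alpha^m)\to(X_{m\alpha},\sigma_{m\alpha}).
\]
Let $f\in C(X_\alpha,\Z)$. By Subsection~\ref{subsec:sturmian} we have $\int mf\in mL_\alpha\subset L_{m\alpha}$, so some $h\in C(X_{m\alpha},\Z)$ has the same integral as $mf$. Then $g=mf-h\circ\pi$ has integral zero for the unique invariant measure. It has the same indices as $mf$, since $h\circ\pi$ is constant on fibers. So $\pi$ is infinitesimal and $\alpha\sim m\alpha$.
\end{proof}

\begin{Remark}[intermediate systems]
The isogeny just constructed passes only through Sturmian systems and their powers, while $(3)\Rightarrow(1)$ allows arbitrary systems. The theorem thus also holds if the intermediate systems are required to be zero-dimensional, or minimal Cantor systems.
\end{Remark}

A Denjoy system is a 2-A extension of its rotation, since its gaps have summable lengths. The proof of $(3)\Rightarrow(1)$ therefore applies to it unchanged.

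\begin{Corollary}[rotation numbers of Denjoy systems]
The rotation numbers of isogenous Denjoy systems lie in one $\PGL_2(\Q)$-orbit.
\end{Corollary}

This is part of a conjecture in \cite[\S6.2]{SS25}, proved there for chains of Denjoy systems. The rest of that conjecture concerns the cut points, and we do not address it.

\section{Eventual \texorpdfstring{$\PGL_2(\Z)$}{PGL2(Z)}-equivalence}
\label{sec:eventual}

We use three textbook facts, all in \cite{Neu99}.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The unit group of a real quadratic order is $\pm\varepsilon^{\Z}$ for some $\varepsilon>1$.
\item The primes that split completely in a Galois number field $E$ have Dirichlet density $1/[E:\Q]$.
\item Let $k$ be a number field containing a primitive $N$-th root of unity $\zeta_N$. If $\theta,\eta\in k^*$ and $\theta^{1/N}\in k(\eta^{1/N})$, then $\theta\eta^{-j}$ is an $N$-th power in $k$ for some $j\in\Z$.
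\end{enumerate}
Congruences modulo $p$ are only considered for $p$ so large that the fixed numbers involved are units at all primes above $p$. The next lemma follows from Schinzel's theorem \cite{Sch75}; we prove it directly.

\begin{Lemma}[power residues]
\label{lem:kummer}
Let $\theta,\eta$ be elements of norm $1$ in a real quadratic field $K$, with $\eta\ne\pm1$ a unit. If $\theta$ is congruent to a power of $\eta$ modulo every prime in a set $P$ of density one, then $\theta\in\pm\eta^{\Z}$.
\end{Lemma}

\begin{proof}
Let $N\ge1$. The fields $E=K(\zeta_N,\eta^{1/N})$ and $E'=E(\theta^{1/N})$ are Galois over $\Q$, because the conjugates of $\eta,\theta$ are their inverses. If a large $p\in P$ splits completely in $E$, then $\theta$ is an $N$-th power modulo each prime of $E$ above $p$, so $p$ splits completely in $E'$. Thus $E'=E$ by (b), and (c) gives $\theta\eta^{-j}=y^N$ with $y\in K(\zeta_N)$.

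A $K$-automorphism of $K(\zeta_N)$ multiplies $y$ by a root of unity and commutes with complex conjugation, so it fixes $w=|y|^2$. Hence $\theta^2\eta^{-2j}=w^N$ with $w\in K$.

Since $N$ is arbitrary, all valuations of $\theta$ vanish. So $\theta$ and $w$ are units. Write $|\theta|=\varepsilon_0^a$ and $|\eta|=\varepsilon_0^b$, where $\varepsilon_0$ is the fundamental unit of $K$ and $b\neq0$. Then $N$ divides $2a-2jb$, and the choice $N=2|b|$ shows that $b$ divides $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eventual}]
Put $L=\Z+\Z\alpha$ and $L'=\Z+\Z\beta$. It suffices to show $L=L'$, for then $\alpha$ and $\beta$ both generate $L/\Z\cong\Z$. The subgroups $L_p=\Z+pL$ and $L'_p=\Z+pL'$ have index $p$ and bases $(1,p\alpha)$ and $(1,p\beta)$. For $p\in P$, the denominator $\lambda_p$ of a unimodular transformation taking $p\alpha$ to $p\beta$ satisfies
\begin{equation}
\label{eq:lambda}
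\lambda_pL'_p=L_p .
\end{equation}

\emph{Suppose that $\alpha$ is not quadratic.} For $p,q\in P$, multiplication by $\lambda_p/\lambda_q$ preserves the rational plane $\Q L$. This ratio is rational, since otherwise $\Q L$ would be a quadratic field. By \eqref{eq:lambda} the lattices $\lambda_pL'$ and $\lambda_qL'$ have the same covolume as $L$ in that plane, so $\lambda_p=\pm\lambda_q$. Hence a single $\lambda$ satisfies \eqref{eq:lambda} for all $p\in P$. Summing over $p$ gives $\lambda L'=L$, and intersecting gives $\lambda\Z=\Z$. So $L'=L$.

\emph{Suppose that $\alpha$ is quadratic.} By \eqref{eq:lambda}, $\Q L=\Q L'$ is a field $K=\Q(\sqrt D)$, whose conjugation we denote by a bar. Choose a non-zero integer multiple $\omega$ of $\alpha$ with $\omega L\subset L$ and $\omega L'\subset L'$. If $p$ does not divide $[L:\Z+\Z\omega]$, then
\[
L_p+\omega L_p=\Z+\Z\omega+pL=L,
\]
and likewise for $L'$. After removing finitely many primes from $P$, we deduce from \eqref{eq:lambda} that $\lambda_pL'=L$ for all $p\in P$. Fix $\lambda$ with $\lambda L'=L$. Applying (a) to the order $\{u\in K:uL\subset L\}$, we get $\lambda_p=\pm\lambda\varepsilon^{n_p}$ with $n_p\in\Z$.

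Since $\lambda_p\in L_p$, it is congruent modulo $p$ to a rational integer. Therefore
\[
\bar\lambda/\lambda\equiv(\varepsilon/\bar\varepsilon)^{n_p}\bmod p
\qquad\text{and}\qquad
\lambda_p\bar\lambda_p\ \text{ is a square modulo }p .
\]
By the first relation and Lemma~\ref{lem:kummer}, we have $\bar\lambda/\lambda=\pm(\varepsilon/\bar\varepsilon)^k$ for some $k\in\Z$. Replacing $\lambda$ by $\lambda\varepsilon^k$, we may assume $\bar\lambda=\pm\lambda$.

If $\bar\lambda=-\lambda$, then $\lambda=r\sqrt D$ with $r\in\Q^*$, and $\lambda_p\bar\lambda_p=\pm r^2D$. By the second relation, every large $p\in P$ that splits in $\Q(i)$ then splits completely in $\Q(i,\sqrt D)$, contrary to (b). So $\lambda$ is rational. Intersecting $\lambda L'=L$ with $\Q$ gives $\lambda\Z=\Z$, and again $L'=L$.
\end{proof}

\end{document}
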